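\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ff}[1]{^{\underline{#1}}}

\begin{document}

\title{On the growth of Hecke fields of $U(3)$ in the weight aspect}
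\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hecke fields of automorphic forms of arbitrary fixed level on a definite unitary group in three variables. Let $k$ and $l$ be the two gaps of the highest weight. We prove that the eigenforms whose Hecke field has bounded degree have density zero when the weight grows in the range $l=o(k)$, $k=o(l^2)$. The proof computes the Hecke operator at $p$, divided by the appropriate power of $p$, modulo $p$ in weights less than $p^2$. It is governed by an explicit matrix whose characteristic polynomial has the full symmetric group as its Galois group.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a Hecke eigenform and let $\Q(f)$ be the number field generated by its eigenvalues. This field is expected to be large for almost every $f$. For modular forms of level one, Maeda's conjecture \cite{HM} predicts that its degree is the dimension of the whole space of cusp forms. Serre \cite[Th\'eor\`eme 5]{Se} proved that the forms with $[\Q(f):\Q]\le d$ have density zero when the weight is fixed and the level grows while staying prime to some fixed prime. Shin and Templier \cite{ST} extended this to classical groups; see also \cite{Bi}. These theorems depend on the finiteness of the set of Weil numbers of given weight and bounded degree. If instead the level is fixed and the weight grows, that set grows exponentially and the number of forms only polynomially, so the method gives nothing.

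In this article we treat the weight aspect by a computation modulo a prime $p$ which depends on the weight. For $\GL_2(\Q_p)$, the relation between the eigenvalue $a_p$ and the reduction modulo $p$ has been studied in detail for slopes less than $p$ (\cite{BG}, \cite{BGR}, \cite{Bh}, \cite{BGV}). Ganguli and Kumar \cite{GK} do this near weights of size up to about $p^2$, by locating the surviving piece of a filtration of $\mathrm{Sym}^r$. We work in the same range of weights and slopes for $\GL_3(\Q_p)$. Here the pieces occur with multiplicities, and the multiplicities force the eigenvalues into large extensions of $\Q_p$.

Let $F$ be a CM field with totally real subfield $F^+$, and let $\cG/F^+$ be the unitary group of a totally definite Hermitian space of dimension $3$. Fix a compact open subgroup $\cU\subset\cG(\mathbb{A}^\infty_{F^+})$ which is hyperspecial outside a finite set $\Sigma$. A weight $\bl$ consists of a dominant element of $\Z^3$ for each real place of $F^+$. Let $V_{\bl}$ be the corresponding algebraic representation and $\mathcal{A}_{\bl}$ the space of forms of level $\cU$ and weight $\bl$. For an eigenform $f$, let $\Q(f)$ be generated by the eigenvalues of the double coset operators at the split places outside $\Sigma$. It is a subfield of the field of rationality considered in \cite{ST}. Let $\mathcal{A}^{\le d}_{\bl}$ be the span of the eigenforms with $[\Q(f):\Q]\le d$.

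Single out one real place, and write $\lambda$ for the component of $\bl$ there. We call $\lambda_1-\lambda_2$ and $\lambda_2-\lambda_3$ the \emph{gaps} of $\lambda$, and put
\[
\delta_d(k,l)=\sup\left\{\frac{\dim\mathcal{A}^{\le d}_{\bl}}{\dim V_{\bl}}\ :\ \lambda\text{ has gaps }(k,l)\right\}.
\]
When $\cU$ is sufficiently small, $\dim\mathcal{A}_{\bl}$ is a fixed multiple of $\dim V_{\bl}$. So $\delta_d$ measures the proportion of forms with a small Hecke field. We prove the following.

\begin{thm}\label{intro}
Fix $\cG$, $\cU$ and $d\ge1$. If $X/l\to\infty$ and $X/l^2\to0$, then
\[
\frac1X\sum_{0\le k\le X}\delta_d(k,l)\longrightarrow0 .
\]
\end{thm}

The theorem is unconditional. It assumes nothing about the level or about residual Galois representations. We know of no earlier result in the literature which gives density zero for every $d$ in a family of fixed level. One may take $X=l^{\alpha}$ with $1<\alpha<2$, or $X=l\log\log l$. We do not reach the case where $X$ and $l$ are comparable, and the average over $k$ is needed in the proof. The method says nothing about Maeda's conjecture itself.

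The approach is as follows. We choose $p$ so that $k/p$ and $l/p$ are slightly smaller than integers $u+1$ and $m+1$, where $m$ is large but fixed. Modulo $p$, all but a small fraction of the representation of highest weight $\lambda$ is then a direct sum of modules $\bar H(\eta)\otimes N$. Here $\bar H(\eta)$ is close to the Steinberg representation and $N$ usually has dimension $m+1$ (Lemma \ref{W}). On such a summand the Hecke operator $T$ at $p$, divided by a suitable power $p^s$, acts as $T_\eta\otimes B$. The operator $T_\eta$ is the Hecke operator in weight $\eta$, and $B$ is an explicit matrix which does not depend on $\cG$ or $\cU$ (Propositions \ref{normalized} and \ref{formula}). For $\GL_2$ the analogue of $B$ is a scalar, which for $s=1$ is the factor appearing in \cite{BGR}. For $\GL_3$ the characteristic polynomial of $B$ has Galois group $S_{m+1}$ when $m+1$ is prime, so most eigenvalues of $B$ have large degree over $\F_p$ (\S3).

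The discarded fraction cannot simply be ignored, because a perturbation of small rank can move every eigenvalue of a matrix. Two exact statements control it. First, $T_\eta$ is integral of absolutely bounded degree over the Hecke algebra away from $p$ and the centre (Proposition \ref{integral}). Second, $p^sT^{-1}$ has bounded denominators after localization (Proposition \ref{inverse}). In \S5 we combine these with a Newton polygon argument, and in \S6 we choose the primes.

Several ingredients come from earlier work. The use of the Dickson polynomial $x^py-xy^p$ to produce divisibility by $p$ goes back to \cite{BG} and is central in \cite{Bh} and \cite{GK}. Lemma \ref{kisin} is a variant of the uniqueness of Kisin modules of generic type in \cite{LLHLM}. The matrix $B$ resembles the dynamical difference operators of \cite{TV}, although we use nothing from that theory.

\section{Background}

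\subsection{Algebraic automorphic forms}
Shrinking $\cU$ and enlarging $\Sigma$ can only increase $\delta_d$. So we assume that $\cU$ is a product of local subgroups and that $\cG(F^+)\cap g\,\cU g^{-1}=1$ for all $g$. Let $p\ge5$ be a prime which splits completely in $F$ and lies below no place of $\Sigma$. Fix an isomorphism $\mathbb{C}\cong\bar\Q_p$. The chosen real place then gives a place $\mathfrak p\mid p$, with $\cG(F^+_{\mathfrak p})=\GL_3(\Q_p)$ and $\cU_{\mathfrak p}=K:=\GL_3(\Z_p)$.

Let $x_1,x_2,x_3$ be the first row of a generic $3\times3$ matrix, and let $\xi_{ij}$ be the minors of its first two rows. The group acts by right translation. For a dominant weight $\alpha$ with gaps $(a_1,a_2)$, the dual Weyl module $H(\alpha)$ over $\Z_p$ is $\det^{\alpha_3}$ times the module of forms of degree $a_1$ in the $x_i$ and $a_2$ in the $\xi_{ij}$. A vector of weight $\mu$ has \emph{depth} $\alpha_1-\mu_1$. We write $H(\alpha)_j$ for the part of depth $j$.

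Put $z_i=x_i/x_1$ and $\xi_i=\xi_{1i}$ for $i=2,3$, so that $\xi_{23}=z_2\xi_3-z_3\xi_2$. Let $\cP_{j,n}$ be the module of forms of degree $j$ in $z_2,z_3$ and degree $n$ in $\xi_2,\xi_3$. Division by $x_1^{a_1}\det^{\alpha_3}$ embeds $H(\alpha)_j$ in $\cP_{j,a_2}$, also modulo $p$. This embedding is bijective if $j\le a_1$.

We thus view $H(\alpha)$ as a space of polynomials in $z$ with coefficients in the representation $A=H(\alpha)_0$ of the Levi subgroup $\GL_1\times\GL_2$. The Lie algebra acts by
\begin{equation}\label{lie}
E_{1i}=\partial/\partial z_i,\qquad E_{21}=C_A(z)-z_2\deg_z,
\end{equation}
where $C_A(z)=z_2(E_{11}-E_{22})-z_3E_{23}$ and the $E_{ij}$ in this last expression act on $A$.

Let $V^{\mathfrak p}$ be the tensor product of the dual Weyl modules attached to the other components of $\bl$. For a $\Z_p[K]$-module $Y$, let $\cS(Y)$ be the module of functions
\[
f:\cG(F^+)\backslash\cG(\mathbb{A}^\infty_{F^+})\to Y\otimes V^{\mathfrak p}
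\quad\text{with}\quad f(g\gamma)=\gamma_p^{-1}f(g)\ \text{ for }\gamma\in\cU .
\]
The functor $\cS$ is exact, and it multiplies ranks by $h=h_0\,\mathrm{rank}\,V^{\mathfrak p}$, where $h_0$ is the class number. Put $V=H(\lambda)$. Then $\cS(V)\otimes\bar\Q_p\cong\mathcal{A}_{\bl}$; see \cite[\S7]{EGH}.

Let $\T$ be the $\Z_p$-algebra generated by the spherical Hecke algebras at the split places outside $\Sigma$ and prime to $p$, and by $\langle p\rangle^{\pm1}$. Here $\langle p\rangle$ is translation by the central element $p$ at $\mathfrak p$. The algebra $\T$ acts on $\cS(Y)$, functorially in $Y$.

\subsection{Hecke operator $T$}
Let $t=\diag(1,p,p)$, $K_+=K\cap tKt^{-1}$ and $K_-=K\cap t^{-1}Kt$. Thus $K_-$ consists of the matrices whose first row is $(*,0,0)$ modulo $p$. Let $\sigma$ act on $H(\alpha)_j$ by $p^j$; this is a scalar multiple of the action of $t$. On $\cS(H(\alpha))$ define
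\begin{equation}\label{T}
(Tf)(g)=\sum_{x\in K/K_+}x\,\sigma f(gxt).
\end{equation}
The operator $T$ commutes with $\T$. Up to powers of $p$, both $T$ and $\langle p\rangle$ are classical double coset operators, so their eigenvalues on an eigenform $f$ lie in $\Q(f)$.

Let $[g,v]$ be the form supported on $\cG(F^+)g\,\cU$ whose value at $g$ is $v$. Then
\begin{equation}\label{Tdelta}
T[g,v]=\sum_{y\in K_-\backslash K}[gy^{-1}t^{-1},\ \sigma yv].
\end{equation}

For $\eta\in\Z^3$, let $J(\eta)$ be the $\Z_p$-representation of $\GL_3(\F_p)$ induced from the Teichm\"uller lift of $\eta$ on the lower triangular Borel subgroup. Evaluation at $1$ identifies $\cS(J(\eta))$ with a space of forms of Iwahori level with character. On this space we have the operator $(U\phi)(g)=\sum_x\phi(gxt)$. Here $x=1+c_2E_{21}+c_3E_{31}$ and the $c_i$ run modulo $p$.

\subsection{The submodule $\bar W$}
Fix an integer $m\ge2$ and $0<\epsilon\le1/20$. We call $p$ \emph{admissible} for the gaps $(k,l)$ if
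\[
k=pu+k_0,\qquad l=pm+l_0,\qquad (1-2\epsilon)p\le k_0,l_0\le(1-\epsilon)p,
\]
where $u\ge m+12$ and $u+m+10\le\epsilon p/10$. In that case put
\[
\nu=(u+m,m,0),\qquad\kappa=\lambda-p\nu,\qquad W=H(\kappa)\otimes H(\nu).
\]
The gaps of $\kappa$ are $(k_0,l_0)$. The entries of a weight $\mu$ of $H(\nu)$ lie in $[0,u+m]$. We denote its depth $\nu_1-\mu_1$ by $s(\mu)$. For $i\ne j$,
\begin{equation}\label{generic}
\kappa_i-\kappa_j\text{ is at distance at least }\epsilon p/2\text{ from }p\Z\text{ and from }(p-1)\Z .
\end{equation}
A bar denotes reduction modulo $p$.

\begin{lemma}\label{W}
Let $p$ be admissible.
\begin{enumerate}
\item $W=\bigoplus_\mu W^\mu$ with $W^\mu=H(\kappa+\mu)\otimes N_\mu$. The rank of $N_\mu$ is the multiplicity of $\mu$ in $H(\nu)$, which is at most $m+1$.
\item The map $f\otimes g\mapsto fg^p$ is a $K$-equivariant injection $\bar W\to\bar V$. Its cokernel has dimension at most $6\epsilon p^3\dim H(\nu)$, and $\dim\bar V\ge\frac12p^3\dim H(\nu)$.
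\item The Weyl lattice $V^\circ\subset V$ contains $p^3V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All $\kappa+\mu$ are dominant. The tensor identity and Kempf's vanishing theorem therefore give a filtration of $W$ with graded pieces $W^\mu$. By \eqref{generic} their infinitesimal characters are distinct modulo $p$, so the filtration splits.

(2) Multiplying by a monomial in $x_1$ and $\xi_2$, we reduce injectivity to the case where both gaps of $\kappa$ are $p-1$. The map is then the Andersen--Haboush isomorphism \cite[II.3.19]{Ja}. Weyl's formula gives $\dim\bar V\le p^3\dim H(\nu)$ and $\dim H(\kappa)\ge(1-2\epsilon)^3p^3$, and both estimates follow.

(3) We use the construction in \cite[II.8.13--16]{Ja}. Let $\beta$ be a simple root and $r=\langle\alpha,\beta^\vee\rangle\ge0$. The minimal parabolic subgroup attached to $\beta$ has a map from its Weyl module of weight $\alpha$ to its dual Weyl module. This map is diagonal with entries $\pm\binom rj$. It induces maps $H^{i+1}(s_\beta\cdot\alpha)\to H^i(\alpha)$ on the cohomology of the flag scheme.

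If $r<p^2$, then $p^2\nmid\binom rj$. So $p$ times the inverse of the diagonal map is integral, and the cokernels of the induced maps are killed by $p$. Compose three such maps, with $r=k,\ k+l+1,\ l$. We obtain a map from the Weyl module $H^3(w_0\cdot\lambda)$ to $V$ whose cokernel is killed by $p^3$. Its image lies in $V^\circ$.
\end{proof}

\begin{lemma}\label{eta}
Let $\eta=\kappa+\mu$, and write $T_\eta$ for $T$ acting on $\cS(\bar H(\eta))$. Restriction of functions to $\GL_3(\F_p)$ embeds $\cS(\bar H(\eta))$ in $\cS(\bar J(\eta))$ and carries $T_\eta$ to $U$. Moreover $\dim\ker T_\eta\le10\epsilon p^3h$.
\end{lemma}

\begin{proof}
Restriction is injective on the Steinberg module, since that module is irreducible for $\GL_3(\F_p)$. Multiplying by a monomial in $x_1$ and $\xi_2$, we see that it is injective on $\bar H=\bar H(\eta)$.

Modulo $p$, every function $\sigma v$ is divisible by $x_1$. So when we evaluate \eqref{T} at the identity, only the $x$ with $x_{11}\not\equiv0$ contribute. These are represented by the matrices in the definition of $U$, and for them $(\sigma v)(x)=v(1)$. Hence $T_\eta$ corresponds to $U$.

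By \eqref{T}, $T_\eta$ is the composite
\[
\cS(\bar H)\to\cS\big(\Ind_{K_-}^K\bar H/\bar H_{\ge1}\big)\cong\cS\big(\Ind_{K_+}^K\bar H_0\big)\to\cS(\bar H),
\]
in which the isomorphism is translation by $t$. The first map is injective by what we have just shown. The image of $\Ind_{K_+}^K\bar H_0$ in $\bar H$ contains the simple module $L(\eta)$.

The gaps $a_1,a_2$ of $\eta$ lie in $[(1-3\epsilon)p,\,p-2]$. The quotient $\bar H/L(\eta)$ is the dual Weyl module with gaps $(p-2-a_2,\,p-2-a_1)$ \cite[Proposition 3.18]{He}. Therefore
\[
h^{-1}\dim\ker T_\eta\le(p^2+p+1)p-(1-3\epsilon)^3p^3+(3\epsilon p)^3\le10\epsilon p^3.\qedhere
\]
\end{proof}

\subsection{Galois representations and a lemma on Kisin modules}
Let $\omega$ be the Teichm\"uller character of $\Gamma=\mathrm{Gal}(\Q_p(\zeta_p)/\Q_p)$. The next statement is a known consequence of base change \cite{Ro} and of local-global compatibility at $p$ (\cite{BLGGT}, \cite{Ca}); compare \cite[\S7]{EGH}.

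\begin{thm}\label{galois}
Let $\eta\in\Z^3$, and let $\theta:\T\to\bar\Q_p$ occur in $\cS(J(\eta))$. There is a continuous semisimple representation $r_\theta:G_F\to\GL_3(\bar\Q_p)$ with the following properties.
\begin{enumerate}
\item At the split places outside $\Sigma$ and prime to $p$, the characteristic polynomials of Frobenius are the images under $\theta$ of fixed polynomials over $\T$.
\item At $\mathfrak p$, the representation $r_\theta$ becomes semistable over $\Q_p(\zeta_p)$. The filtration on $D_{\rm st}$ has jumps $0,1,2$, and $\Gamma$ acts on $D_{\rm st}$ by $\bigoplus_i\omega^{\eta_i}$.
\item Suppose that the $\eta_i$ are distinct modulo $p-1$. Then $U$ acts on the $\theta$-eigenspace by $\theta(\langle p\rangle)\alpha_\theta$, where $\alpha_\theta$ is the eigenvalue of $\varphi$ on the $\omega^{\eta_1}$-line of $D_{\rm st}$.
\end{enumerate}
\end{thm}

In terms of the usual representation $r_\pi$, we have $r_\theta=r_\pi^\vee(-2)$. In (3), $\pi_{\mathfrak p}$ is the normalized induction of characters $\psi_i$ with $\psi_i|_{\Z_p^\times}=\omega^{-\eta_i}$. The eigenvalue of $U$ is $p\psi_2(p)\psi_3(p)$, and $\alpha_\theta=p/\psi_1(p)$.

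Consider a $G_{\Q_p}$-stable $\Z_p$-lattice in a representation which is semistable over $\Q_p(\zeta_p)$ with jumps in $[0,2]$. Kisin \cite{Ki} attaches to it, functorially, a free $\Z_p[[Z]]$-module $\fM$ with a Frobenius such that $(Z^{p-1}+p)^2\fM\subset\varphi^*\fM\subset\fM$. The group $\Gamma$ acts on $\fM$, with $\gamma Z=\omega(\gamma)Z$; see \cite{LLHLM} for the descent datum. We have $(\fM/Z\fM)[1/p]=D_{\rm st}$, compatibly with $\varphi$ and $\Gamma$. The module $\bar\fM[1/Z]$ corresponds, under Fontaine's exact equivalence, to the reduction of the lattice restricted to $\Q_p((-p)^{1/p^\infty})$.

By a \emph{model} we mean a free $\F_p[[Z]]$-module $\fN$ of finite rank with commuting semilinear actions of $\varphi$ and $\Gamma$ such that $Z^{2(p-1)}\fN\subset\varphi^*\fN\subset\fN$. Saturated subobjects and torsion-free quotients of models are models. The \emph{exponents} of $\fN$ are the classes $c$ modulo $p-1$ for which $\omega^c$ occurs in $\fN/Z\fN$.

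\begin{lemma}\label{kisin}
Let $\fN$ and $\fN'$ be models with $\fN[1/Z]=\fN'[1/Z]$. Then every exponent of $\fN'$ is within $2$ of an exponent of $\fN$. If the exponents of both lie in a set whose elements are at mutual distance greater than $2$, then $\fN=\fN'$.
\end{lemma}

\begin{proof}
Let $a$ be the least integer with $Z^a\fN'\subset\fN$. Then $pa$ is the least integer with $Z^{pa}\varphi^*\fN'\subset\varphi^*\fN$. On the other hand $Z^{a+2(p-1)}\varphi^*\fN'\subset\varphi^*\fN$. Hence $a\le2$. By symmetry $Z^2\fN\subset\fN'\subset Z^{-2}\fN$, and the first claim follows.

Some $\Gamma$-eigenvector $x\in\fN'\setminus Z\fN'$ satisfies $Z^ax\in\fN\setminus Z\fN$. So $a$ is a difference of two exponents. Under the second hypothesis this forces $a=0$. By symmetry $\fN=\fN'$.
\end{proof}

\subsection{Notations and Conventions}
\begin{enumerate}
\item We write $x\ff j=x(x-1)\cdots(x-j+1)$.
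\item From now on $m+1$ is a prime number. The symbol $C_m$ denotes a constant depending only on $m$.
\item In \S4 and \S5 the prime $p$ is admissible. The letter $\mu$ denotes a weight of $H(\nu)$, and $\bar W$ is identified with its image in $\bar V$.
\item For a maximal ideal $\fm$ of $\T$ we put $\mathcal{W}(\fm)=\{\mu:\cS(\bar H(\kappa+\mu))_\fm\ne0\}$.
\end{enumerate}

\section{Some Determinant Identities}

In this section we work over $\Q$ until Proposition \ref{cheb}. Let $\Omega=\partial_{z_2}\partial_{\xi_3}-\partial_{z_3}\partial_{\xi_2}$ be Cayley's operator. On $\cP_{s,n}$ define the $\GL_2$-equivariant endomorphism
\[
\Phi_u=\sum_{e}u\ff{s-e}\,\frac{\xi_{23}^e\,\Omega^e}{e!}.
\]

\begin{lemma}\label{Phi}
\begin{enumerate}
\item Let $\alpha$ have gaps $(u,n)$, let $i+j=s\le u$ and let $v\in H(\alpha)_0$. Then $\Phi_u(z_2^iz_3^jv)=E_{21}^iE_{31}^jv$.
\item For $0\le e\le\min(s,n)$, $\Phi_u$ acts on the irreducible constituent $\xi_{23}^e\ker\Omega$ of $\cP_{s,n}$ by the scalar $u\ff{s-e}(u+n+1)\ff e$.
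\end{enumerate}
\end{lemma}

\begin{proof}
The element $\exp(c_2E_{21}+c_3E_{31})$ sends $v$ to
\[
(1+c_2z_2+c_3z_3)^u\,v(\xi_2-c_3\xi_{23},\ \xi_3+c_2\xi_{23}).
\]
By Taylor's formula, the part of degree $s$ in $(c_2,c_3)$ is $\Phi_u\big((c_2z_2+c_3z_3)^sv\big)/s!$. This proves (1).

If $\phi\in\cP_{s-e,n-e}$ and $\Omega\phi=0$, then $\Omega^j(\xi_{23}^e\phi)=e\ff j(s+n-e+1)\ff j\,\xi_{23}^{e-j}\phi$. So the scalar in (2) is
\[
u\ff{s-e}\sum_j\binom ej(s+n-e+1)\ff j(u-s+e)\ff{e-j}.
\]
The sum equals $(u+n+1)\ff e$ by Vandermonde's identity.
\end{proof}

For $a\ge0$, $b\ge m$ and $s=a+b$, let $\cN_{a,b}\subset\cP_{s,m}$ be the weight space with basis
\[
w_i=z_2^{a+i}z_3^{b-i}\xi_2^{m-i}\xi_3^{i}\qquad(0\le i\le m).
\]
On this space $\Phi_u=u\ff{s-m}\,\Phi^\circ$, where $\Phi^\circ=\sum_e(u-s+m)\ff{m-e}\xi_{23}^e\Omega^e/e!$. The matrix of $\Phi^\circ$ has entries in $\Q[u,a,b]$. Let $\Delta_j$ be its principal minor on the indices $j,\dots,m$, and put $\Delta_{m+1}=1$.

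\begin{lemma}\label{minors}
For $0\le j\le m$,
\[
\Delta_j=\prod_{e=0}^{m-j}(u-s+m)\ff{m-j-e}\,(u+m+1)\ff e\,(u-b+2j+e)\ff j .
\]
\end{lemma}

\begin{proof}
Both sides are polynomials which are monic in $u$. So we may take $a\ge0$, $b\ge m$ and $u\ge s$ to be integers, and ignore nonzero factors independent of $u$.

Put $r=a+j$. The vectors $w_i'=z_2^{-r}w_i$ with $i\ge j$ form a basis of a weight space $\cN'$ of depth $b-j$. By Lemma \ref{Phi}(1), $\Phi_uw_i=E_{21}^r\Phi_uw_i'$. The operator $E_{12}^r$ kills $w_i$ for $i<j$, and sends $w_i$ to $(a+i)\ff rw_i'$ for $i\ge j$. So the minor of $\Phi_u$ is proportional to
\[
\det(E_{12}^rE_{21}^r\mid\cN')\,\det(\Phi_u\mid\cN').
\]

The operator $E_{11}-E_{22}$ acts on $\cN'$ by $u-b+2j$. For $0\le e\le m-j$, the kernel of $E_{12}^{e+1}$ on $\cN'$ has dimension $e+1$. So $\cN'$ has a basis whose $e$-th vector lies $e$ steps below the top of an $\mathfrak{sl}_2$-string. On that vector $E_{12}^rE_{21}^r$ acts by $(e+r)\ff r(u-b+2j+e)\ff r$.

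The space $\cN'$ meets the constituent $\xi_{23}^e\ker\Omega$ exactly when $e\le m-j$. By Lemma \ref{Phi}(2), the second determinant is $\prod_eu\ff{b-j-e}(u+m+1)\ff e$. It remains to note that
\[
(u-b+2j+e)\ff{a+j}\,u\ff{b-j-e}=(u-b+2j+e)\ff j\,u\ff{s-m}\,(u-s+m)\ff{m-j-e}.\qedhere
\]
\end{proof}

Now regard $u,a,b$ as indeterminates and put $\KK=\Q(u,a,b)$. We shall use twice the standard fact that the Galois group of a separable specialization of a monic polynomial embeds in the Galois group of the polynomial.

\begin{lemma}\label{Sm}
Let $D=\diag(\chi^m,\chi^{m-1},\dots,1)$. The characteristic polynomial of $\Phi^\circ D$ has Galois group $S_{m+1}$ over $\bar\KK(\chi)$.
\end{lemma}

\begin{proof}
The $n$-th elementary symmetric function of the eigenvalues is
\begin{equation}\label{coeffs}
\chi^{n(n-1)/2}\big(\Delta_{m+1-n}+O(\chi)\big).
\end{equation}
So the eigenvalues are series $y_j=\chi^{m-j}(\Delta_j/\Delta_{j+1}+O(\chi))$ in $\KK((\chi))$, for $0\le j\le m$. In particular $\KK$ is algebraically closed in the splitting field. Hence it suffices to compute the Galois group over $\KK(\chi)$.

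We first prove irreducibility. Consider a monic factor, and put $\iota_j=1$ if $y_j$ is a root of it and $\iota_j=0$ otherwise. The constant term of the factor divides $\chi^{m(m+1)/2}\Delta_0$ in $\Q[u,a,b,\chi]$. Hence $\prod_j(\Delta_j/\Delta_{j+1})^{\iota_j}$ is a polynomial dividing $\Delta_0$.

Let $2\le r\le m+1$. By Lemma \ref{minors}, $\Delta_j$ vanishes along $u-b+r=0$ to order $\max(0,\min(j,r-j))$. Summation by parts gives
\[
\sum_{j=1}^{r-1}(\iota_j-\iota_{j-1})\min(j,r-j)=0\qquad(2\le r\le m+1).
\]
This system is triangular. So all the $\iota_j$ are equal, and the polynomial is irreducible.

Next specialize to the divisor $u-b+2=0$. There $\Delta_1$ vanishes and no other $\Delta_j$ does. By \eqref{coeffs}, the $\chi$-adic Newton polygon has one side of length $2$ and slope $m-\frac12$, and its other sides have length $1$. So the specialization is separable, and inertia at $\chi=0$ acts as a transposition. A transitive group of prime degree which contains a transposition is the symmetric group.
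\end{proof}

Let $k_0,l_0$ be two more indeterminates. Let $\Pi_i$ be the projector onto the $i$-th eigenline of the triangular matrix
\begin{equation}\label{casimir}
w_i\longmapsto i(l_0+m+1-i)\,w_i+(b-i)(m-i)\,w_{i+1}.
\end{equation}
Define
\begin{equation}\label{Bo}
B^\circ=\Phi^\circ\sum_{i=0}^m\Big(\prod_{j=i}^{m-1}\frac{k_0+u-s+2+j}{k_0+l_0+u-s+m+2-j}\Big)\Pi_i .
\end{equation}
Given a prime $p$ and integer values of the five variables, let $\sh_{d'}(u,a,b,k_0,l_0)$ be the number of eigenvalues of $B^\circ\bmod p$ which have degree at most $d'$ over $\F_p$. We count with multiplicity, and we take the number to be $m+1$ if a denominator vanishes.

\begin{prop}\label{cheb}
There is a nonzero $\Theta\in\Z[u,a,b,l_0]$, depending only on $m$, with the following property. If $p\nmid\Theta(u,a,b,l_0)$ and $I$ is an interval of at most $p$ integers, then
\[
\sum_{k_0\in I}\sh_{d'}(u,a,b,k_0,l_0)\le d'|I|+C_m\sqrt p\log p .
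\]
\end{prop}

\begin{proof}
Put $\chi=k_0/(k_0+l_0)$, and let $l_0\to\infty$ with $\chi$ fixed. The $\Pi_i$ specialize to the coordinate projectors, so $B^\circ$ specializes to $\Phi^\circ D$. By Lemma \ref{Sm}, the characteristic polynomial of $B^\circ$ has Galois group $S_{m+1}$ over $\overline{\KK(l_0)}(k_0)$.

Apply the Bertini--Noether theorem \cite{FJ} to a Galois resolvent. We get a polynomial $\Theta$ such that the specialized polynomial has group $S_{m+1}$ over $\bar\F_p(k_0)$ whenever $p\nmid\Theta(u,a,b,l_0)$. The genus of its splitting field is bounded in terms of $m$.

By the Chebotarev theorem for intervals \cite[Theorem 1]{KR}, a conjugacy class $\mathcal{C}$ is the Frobenius class at $|I||\mathcal{C}|/(m+1)!+O_m(\sqrt p\log p)$ points of $I$. Finally, a random permutation has on average at most $d'$ points in cycles of length at most $d'$.
\end{proof}

\section{Towards elimination of small Hecke fields}

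\begin{lemma}\label{separation}
Let $\mu\in\mathcal{W}(\fm)$, and suppose that $\cS(J(\eta'))_\fm\ne0$. Then each $\eta'_i$ is within $2$ of some $\kappa_j+\mu_j$ modulo $p-1$. In particular, two elements of $\mathcal{W}(\fm)$ differ by at most $2$ in each entry.
\end{lemma}

\begin{proof}
By Lemma \ref{eta}, $\cS(J(\kappa+\mu))_\fm\ne0$. Choose eigensystems $\theta$ and $\theta'$ above $\fm$ in the two spaces, and stable lattices in $r_\theta$ and $r_{\theta'}$. By Theorem \ref{galois}(1), their reductions have the same set of irreducible constituents over $\F_p$.

Filter the two Kisin modules modulo $p$ so that the graded pieces become irreducible after inverting $Z$. Each graded piece for $\theta'$ is then isomorphic, after inverting $Z$, to a graded piece for $\theta$. So the first claim follows from Lemma \ref{kisin}. The second follows from the first and \eqref{generic}.
\end{proof}

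\begin{prop}\label{integral}
There is an absolute constant $n_0$ such that, for every $\eta=\kappa+\mu$, the operator $T_\eta$ is killed by a monic polynomial $Q_\mu\in\T[X]$ of degree $n_0$.
\end{prop}

\begin{proof}
Let $\T_\eta$ be the image of $\T$ in $\End\,\cS(J(\eta))$. It is reduced, and finite flat over $\Z_p$. Let $\mathcal{R}$ be the $\T_\eta$-algebra generated by the image of the decomposition group $G_{\Q_p}$ under $\prod_\theta r_\theta$ in $\prod_\theta M_3(\bar\Q_p)$. Here $\theta$ runs over the characters of $\T_\eta$. The algebra $\mathcal{R}$ is finite and free over $\Z_p$.

By Chebotarev's theorem, and because $p\ge5$, the characteristic polynomial of each element of $\mathcal{R}$ has coefficients in $\T_\eta$. The group $G_{\Q_p}$ has four topological generators \cite[Chapter VII]{NSW}. Shirshov's height theorem \cite{Row} says that an algebra with four generators satisfying the identities of $3\times3$ matrices is spanned by products of boundedly many powers of words of bounded length. By Cayley--Hamilton we need only the exponents $0,1,2$. So $\mathcal{R}$ has $n_0$ generators as a $\T_\eta$-module, for an absolute constant $n_0$.

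Let $G_{\Q_p}$ act on $\mathcal{R}$ by left multiplication, and let $\fM$ be the Kisin module of this lattice. The ring $\T_\eta$ acts on $\fM$. Let $\fm$ be a maximal ideal of $\T_\eta$. The submodule $\fm\bar\fM$ is a torsion-free quotient of a sum of copies of $\bar\fM$. Both it and its saturation are therefore models whose exponents are among the $\eta_i$. By Lemma \ref{kisin} and \eqref{generic} they coincide.

Hence $\fM/\fm\fM$ is free over $\F_p[[Z]]$. Inverting $Z$, we see that its rank is $\dim_{\F_p}\mathcal{R}/\fm\mathcal{R}$. By Nakayama's lemma, $\fM/Z\fM$ has $n_0$ generators over $\T_\eta$, and so has its $\omega^{\eta_1}$-part.

On that part $\varphi$ is $\T_\eta$-linear, so it satisfies a monic polynomial of degree $n_0$ over $\T_\eta$. For every $\theta$, the $\theta$-component of that part is nonzero and $\varphi$ acts on it by $\alpha_\theta$. By Theorem \ref{galois}(3), $\langle p\rangle^{-1}U$ satisfies the same polynomial. Lemma \ref{eta} finishes the proof.
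\end{proof}

\begin{lemma}\label{isolate}
Let $j\le u-8$ and $w\in V_j$. There is $v\in V$ such that, modulo $p^{j+4}V$,
\[
\sigma v\equiv p^jw\qquad\text{and}\qquad\sigma yv\equiv0\ \text{ for all }y\in K\text{ outside }K_- .
\]
Consequently, if $s\le u-8$ and $y$ runs over a set of representatives of $K_-\backslash K$, the map $V\to\bigoplus_yV/V_{\ge s}$, $v\mapsto(yv)_y$, is surjective.
\end{lemma}

\begin{proof}
We may take $w=x_1^{k-j}x_2^{j_2}x_3^{j_3}\phi$, where $j_2+j_3=j$ and $\phi$ is a monomial in $\xi_2$, $\xi_3$ and $\det^{\pm1}$. Put
\[
\vartheta_i=x_1^px_i-x_1x_i^p,\qquad\varrho=(x_1^p-x_1x_2^{p-1})(x_1^p-x_1x_3^{p-1}),
\]
and take $v=x_1^e\varrho^4\vartheta_2^{j_2}\vartheta_3^{j_3}\phi$, where $e=k-8p-j(p+1)\ge0$.

For a form $q$ in the $x_i$ and $y\in K$, we have $\sigma yq\equiv q(y_{11},y_{12},y_{13})\,x_1^{\deg q}\bmod p$. So $p$ divides $\sigma y\vartheta_i$ for all $y$, and $p$ divides $\sigma y\varrho$ for $y\notin K_-$. Also $\sigma\vartheta_i/p\equiv x_1^px_i$ and $\sigma\varrho\equiv x_1^{2p}$ modulo $p^{p-1}$. Since $\sigma$ is multiplicative, both congruences follow.

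They imply that, modulo $pV+V_{>j}$, we have $v\equiv w$ and $yv\equiv0$ for $y\notin K_-$. Surjectivity follows by translating $v$, using descending induction on $j$, and applying Nakayama's lemma.
\end{proof}

\begin{prop}\label{inverse}
Suppose that $\mathcal{W}(\fm)$ contains a weight $\mu$ with $s(\mu)\le u-10$. Then $p^{s(\mu)+5}\cS(V)_\fm\subset T\cS(V)_\fm$.
\end{prop}

\begin{proof}
Put $s=s(\mu)+2$. Let $Y_j\subset V^\circ$ be the $K$-span of $V^\circ_{\le j}$. By Lemma \ref{isolate} and \eqref{Tdelta},
\begin{equation}\label{approx}
p^s\cS(Y_s)\subset T\cS(V)+p^{s+4}\cS(V).
\end{equation}

We claim that $Y_{u+m+1}=V^\circ$. Under the contravariant pairing between $\bar V^\circ$ and $\bar V$, the annihilator of $Y_{u+m+1}$ consists of the $f\in\bar V$ all of whose translates lie in $\bar V_{\ge u+m+2}$. Such an $f$ is a polynomial in $z$ of degree at most $k+l<p(u+m+2)$. It vanishes to order $u+m+2$ at every point of $\F_p^2$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, $f=0$. This proves the claim.

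So $(V^\circ/Y_s)\otimes\F_p$ is filtered by quotients of the modules $\Ind_{K_+}^K\bar V^\circ_j$ with $s<j\le u+m+1$. The element $\diag(c,1,1)$ acts on $\bar V_j^\circ$ by $c^{\lambda_1-j}$. Hence each Jordan--H\"older factor of this induced module occurs in some $\bar J(\eta')$ with
\[
\eta_1'\equiv\lambda_1-j\equiv\kappa_1+\mu_1+s(\mu)-j\pmod{p-1}.
\]
As $j-s(\mu)>2$, Lemma \ref{separation} and \eqref{generic} give $\cS(J(\eta'))_\fm=0$.

Therefore $\cS(Y_s)_\fm=\cS(V^\circ)_\fm$, and this contains $p^3\cS(V)_\fm$ by Lemma \ref{W}(3). Now \eqref{approx} gives $p^{s+3}\cS(V)_\fm\subset T\cS(V)_\fm+p^{s+4}\cS(V)_\fm$. We conclude by Nakayama's lemma.
\end{proof}

Write $W_{i,j}=H(\kappa)_i\otimes H(\nu)_j$, $W_n=\bigoplus_{i+j=n}W_{i,j}$ and $W^{<s}=\bigoplus_{s(\mu)<s}W^\mu$. The summand $W^\mu$ lies in $W_{\ge s(\mu)}$. So $W_n\subset W^{<s}$ for $n<s$, and
\[
W_s=(W_s\cap W^{<s})\oplus W_s^{\rm top},\qquad W_s^{\rm top}=\bigoplus_{s(\mu)=s}H(\kappa+\mu)_0\otimes N_\mu .
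\]
Given $w\in W_s^{\rm top}$, take its component in $W_{s,0}$ and project that back to $W_s^{\rm top}$. This defines an endomorphism of $W_s^{\rm top}$ which commutes with the Levi subgroup. It therefore has the form $\bigoplus1\otimes B_\mu$, with $B_\mu\in\End(N_\mu)$.

\begin{prop}\label{normalized}
Let $s=s(\mu)\le u-8$. Every $\bar f\in\cS(\bar W^\mu)=\cS(\bar H(\kappa+\mu))\otimes N_\mu$ has a lift $f\in\cS(V)$ such that $Tf\in p^s\cS(V)$ and
\[
\overline{p^{-s}Tf}\in(T_{\kappa+\mu}\otimes B_\mu)\bar f+\cS(\bar W^{<s}).
\]
\end{prop}

\begin{proof}
The image of $\bar W_{i,j}$ in $\bar V$ has depth $i+pj$. So $\bar W^\mu\subset\bar V_{\ge s}$, and the depth $s$ component in $\bar V$ of a vector $\bar v\in\bar W^\mu$ is its component $\bar v_{s,0}$ in $\bar W_{s,0}$. By the surjectivity in Lemma \ref{isolate}, $\bar v$ has a lift $v$ with $yv\in V_{\ge s}$ for each representative $y$.

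Let $\gamma\in K$, and write $\gamma=\gamma'y$ with $\gamma'\in K_-$. Then
\[
p^{-s}\sigma\gamma v=(t\gamma't^{-1})\,p^{-s}\sigma yv\equiv(t\gamma't^{-1})\,(y\bar v)_{s,0}\pmod p .
\]
The element $t\gamma't^{-1}$ lies in $K_+$ and has the same Levi part as $\gamma'$. So the right side equals $(\gamma\bar v)_{s,0}$ modulo $\bigoplus_{i<s}\bar W_{i,0}$. By the definition of $B_\mu$, it equals $(\sigma\otimes B_\mu)\gamma\bar v$ modulo $\bar W^{<s}$.

Lift the values of $\bar f$ in this way at one point of each double coset $\cG(F^+)g\,\cU$. The proposition then follows from \eqref{T}.
\end{proof}

\begin{prop}\label{formula}
Let $s=s(\mu)\le u$. Then $B_\mu$ is invertible modulo $p$. Suppose moreover that $a=\mu_2-m\ge0$ and $b=\mu_3\ge m$. Then $B_\mu$ is conjugate over $\Q_p$ to $cB^\circ(u,a,b,k_0,l_0)$ for some $c\in\Z_p^\times$.
\end{prop}

\begin{proof}
We work over $\Q_p$. Put $A=H(\kappa)_0$ and $A'=H(\nu)_0$. For $n\le u$, the space $W_n$ consists of all forms of degree $n$ in two pairs of variables $z,z'$ with coefficients in $A\otimes A'$. The subspace $W_s^{\rm top}$ is the common kernel of $E_{12}$ and $E_{13}$. So it consists of the forms $\phi(y)$, where $y=z-z'$. The component of $\phi(y)$ in $W_{s,0}$ is $\phi(z)$. Thus $B=\bigoplus1\otimes B_\mu$ is characterized by
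\begin{equation}\label{defB}
\phi(z)\equiv(B\phi)(y)\pmod{W^{<s}}.
\end{equation}

Decompose $A\otimes A'=\bigoplus_{i=0}^mA_i$, where the highest weight of $A_i$ has gaps $(k_0+u+i,\ l_0+m-2i)$. Put $u_i=k_0+u-s+1+i$. Let $\Phi'$ act as $\Phi_{u_i}$ on the forms of degree $s$ with coefficients in $A_i$. Let $\Phi_u$ act on $A\otimes\cP_{s,m}$ through the second factor. We claim that
\begin{equation}\label{product}
B\,\Phi'=\Phi_u .
\end{equation}

In the variables $z,y$, formula \eqref{lie} becomes $E_{21}=f_1-f_2$, where
\[
f_1=C_{A''}(z)-z_2\deg_z,\qquad f_2=C_{A'}(y)-y_2\deg_y .
\]
Here $A''=\Q_p[y]\otimes A\otimes A'$. The Levi subalgebra acts on $\Q_p[y]$ by $E_{11}=-\deg_y$ and $E_{ij}=y_i\partial_{y_j}$ for $i,j\ge2$. We have $[E_{11}-E_{22},f_2]=-2f_2$ and $[E_{23},f_2]=0$, and therefore $[f_1,f_2]=-2z_2f_2$.

Let $q$ be a form of degree $s-1-j$ in $z$ alone. Modulo $E_{21}W_{s-1}\subset W^{<s}$ we have
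\[
f_2^{j+1}q\equiv f_1f_2^jq=f_2^j(f_1-2jz_2)q=f_2^j\big(C_{A\otimes A'}(z)-(s-1+j)z_2\big)q .
\]
Iterating, we obtain for $v\in A\otimes A'$
\[
f_2^sv\equiv\prod_{j=s-1}^{2s-2}\big(C_{A\otimes A'}(z)-jz_2\big)v .
\]
By Lemma \ref{Phi}(1) and \eqref{lie}, this says that $(\Phi_u\phi)(y)\equiv(\Phi'\phi)(z)$ for $\phi=z_2^sv$. Such $\phi$ generate the whole space under $\GL_2$. Comparing with \eqref{defB}, we get \eqref{product}.

By Lemma \ref{Phi}(2), each eigenvalue of $\Phi_u$ is a product of integers in $[1,u+m+1]$. Each eigenvalue of $\Phi'$ is a product of integers within $2(u+m+1)$ of $k_0$ or of $k_0+l_0$. All of these integers are prime to $p$, so $\det B_\mu$ is a unit.

Now let $a\ge0$ and $b\ge m$. The space $N_\mu$ consists of the $\GL_2$-highest vectors of weight $\kappa+\mu$ in $A\otimes\cP_{s,m}$. If $v_0$ is the highest vector of $A$, these are the vectors
\[
v_0\otimes w-l_0^{-1}E_{32}v_0\otimes E_{23}w+\cdots\qquad(w\in\cN_{a,b}).
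\]
This identifies $N_\mu$ with $\cN_{a,b}$, compatibly with $\Phi_u$.

Consider the operator $m\kappa_2-\sum_{i,j\ge2}E_{ij}\otimes E_{ji}$ on $A\otimes A'$. It acts on $A_i$ by $i(l_0+m+1-i)$. The two displayed terms show that it acts on $\cN_{a,b}$ by \eqref{casimir}. So $\Pi_i$ is the projection to $A_i$. By Lemma \ref{Phi}(2), $\Phi'=\sum\gamma_i\Pi_i$ with
\[
\gamma_i=u_i\ff{a+i}\,(k_0+l_0+u-s+m+2-i)\ff{b-i}.
\]
The ratio $\gamma_m/\gamma_i$ is the product in \eqref{Bo}. Hence $B_\mu=(u\ff{s-m}/\gamma_m)\,B^\circ$.
\end{proof}

\section{Elimination of small Hecke fields}

For a monic polynomial $R$, put $R^*(Y)=Y^{\deg R}R(1/Y)$.

\begin{lemma}\label{linear}
Let $M$ be a finite free $\Z_p$-module with an action of $\T$. Let $T$ be a $\T$-linear automorphism of $M[1/p]$ with $p^5T^{-1}M\subset M$. Let $M_0,M_1,M_2$ be independent $\T$-submodules of $\bar M$, with $\T$-stable decompositions $M_s=M_s'\oplus M_s''$. Let $A_s$ be $\T$-linear endomorphisms of $M_s$ which preserve the summands. Assume the following.
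\begin{enumerate}
\item $\mathrm{codim}\bigoplus_sM_s+\sum_s\dim\ker A_s\le r$.
\item Each $x\in M_s$ has a lift $\tilde x$ such that $p^{-s}T\tilde x$ lies in $M$ and reduces into $A_sx+\sum_{j<s}M_j$.
\item There are monic $R_s',R_s''\in\T[X]$ of degree at most $e$, where $e\ge1$, which kill $A_s$ on $M_s'$ and on $M_s''$ respectively.
\end{enumerate}
Count with multiplicity the joint eigenvalues $(\theta,a)$ of $(\T,T)$ which satisfy
\begin{equation}\label{far}
|\theta(R_s'^*)(p^s/a)|\ge1\qquad\text{for }s=0,1,2.
\end{equation}
Their number is at most $\sum_s\dim M_s''+Cr$, where $C$ depends only on $e$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes varying constants which depend only on $e$. Call an operator \emph{negligible} if it lies in $p^{-C}\End(M)$ and has rank at most $Cr$.

\textbf{Step (i)} \emph{A model for $T$.}
Choose a basis of each $M_s$ which contains a basis of $\ker A_s$, and lift it as in (2). Complete these lifts to a basis of $M$, placing the added vectors in the block $s=0$. By changing $T$ on at most $r$ basis vectors, we get an operator $T_0=A\cdot\diag(1,p,p^2)$, where $A$ is integral and $\bar A$ is block upper triangular with invertible diagonal blocks. Then $T^{-1}-T_0^{-1}$ is negligible.

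The reduction of $T_0$ is an automorphism of block $0$ and kills the other blocks. So $M$ splits into a part on which $T_0$ is invertible and a part on which it is topologically nilpotent. Identify the second part with the quotient of $M$ by the first. On it $T_0/p$ has the same shape as $T_0$, with the two remaining blocks.

Repeating, we get a $T_0$-stable decomposition $M=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$ which lifts the block decomposition of $\bar M$. On $\Lambda_s$ we have $T_0=p^s\tilde A_s$. Here $\tilde A_s$ is invertible, and its reduction agrees with $A_s$ up to rank $Cr$.

\textbf{Step (ii)} \emph{The action of $\T$.}
Let $\tau\in\T$ have blocks $\tau_{ij}$. The commutator $[\tau,T_0^{-1}]$ is negligible. For $i\ne j$, it follows that $\tau_{ij}$ differs from $p^{|i-j|}\tilde A_i^{\pm1}\tau_{ij}\tilde A_j^{\mp1}$ by a negligible operator. Iterating, we see that up to a negligible operator $\tau_{ij}$ is divisible by any prescribed bounded power of $p$.

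Consider a polynomial of bounded degree in $T^{-1}$ with coefficients in $\T$. Modulo $p\End(M)$ and negligible operators, we may now evaluate it on each $\Lambda_j$ separately. In doing so we replace $T$ by $T_0$, and each coefficient by its diagonal block.

\textbf{Step (iii)} \emph{Test operators.}
Put $\Psi_s'=R_s'^*(p^sT^{-1})$ and $\Psi_s=\Psi_s'\,R_s''^*(p^sT^{-1})$. Evaluated as in Step (ii), these are integral on $\Lambda_j$ for $j\le s$, and their denominators divide $p^{4e}$ for $j>s$. By (3), the reduction of $\Psi_s$ on $\Lambda_s$ has rank at most $Cr$. The reduction of $\Psi_s'$ on $\Lambda_s$ has rank at most $\dim M_s''+Cr$. Let $n_j=(10e)^j$, and put
\[
\Xi=\prod_{j}\Psi_j^{n_j},\qquad\Xi_s=p^sT^{-1}\,\Psi_s'\prod_{j>s}\Psi_j^{n_j}.
\]
On $\Lambda_j$, the factor $\Psi_j^{n_j}$ is divisible by $p^{n_j}$ up to a negligible operator. This outweighs the denominators of the factors before it. On $\Lambda_j$ with $j<s$, the factor $p^sT_0^{-1}$ of $\Xi_s$ is divisible by $p$ and the others are integral. So modulo $p\End(M)$ and negligible operators, $\Xi$ is zero and $\Xi_s$ is an integral operator of rank at most $\dim M_s''$.

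Hence every minor of $\Xi_s/p$ has valuation at least $-\dim M_s''-Cr$. By the theory of the Newton polygon, the eigenvalues $\psi$ of $\Xi_s$ satisfy
\[
\sum_\psi\max(0,\,1-v_p(\psi))\le\dim M_s''+Cr .
\]
So at most $\dim M_s''+Cr$ of them have $|\psi|\ge1$. In the same way, at most $Cr$ eigenvalues of $\Xi$ have absolute value at least $1$.

\textbf{Step (iv)} \emph{The count.}
Evaluate the test operators at a joint eigenvalue which satisfies \eqref{far}. If $|\Psi_j|\ge1$ for all $j$, then $|\Xi|\ge1$. Otherwise let $s$ be the largest index with $|\Psi_s|<1$. The polynomial defining $\Psi_s$ has integral coefficients and constant term $1$, so $|p^s/a|\ge1$. Therefore $|\Xi_s|\ge1$. The lemma now follows from Step (iii).
\end{proof}

Put $d'=dn_0$, with $n_0$ as in Proposition \ref{integral}, and define
\[
\beta_p(k,l)=\frac1{(m+1)u^2}\sum_{0\le a,b<u}\sh_{d'}(u,a,b,k_0,l_0).
\]

\begin{thm}\label{combining}
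If $p$ is admissible for $(k,l)$, then
\[
\delta_d(k,l)\le h_0\big(4\beta_p(k,l)+C_m(\epsilon+1/u)\big).
\]
\end{thm}

\begin{proof}
For a maximal ideal $\fm$ of $\T$, put
\[
h_{\mu,\fm}=\dim\cS(\bar H(\kappa+\mu))_\fm,\qquad
r_\fm=\dim\cS(\bar V/\bar W)_\fm+(m+1)\sum_\mu\dim(\ker T_{\kappa+\mu})_\fm .
\]
We have $\sum_\fm h_{\mu,\fm}\le p^3h$. By Lemmas \ref{W} and \ref{eta}, $\sum_\fm r_\fm\le C_m\epsilon p^3h\dim H(\nu)$.

Call $\mu$ \emph{typical} if $\mu_2\ge m$, $\mu_3\ge m$ and $s(\mu)\le u-12$. For typical $\mu$, let $c_\mu$ be the number of eigenvalues of $\bar B_\mu$ of degree at most $d'$. For the other $\mu$, let $c_\mu$ be the rank of $N_\mu$. We claim that the part of $\mathcal{A}_{\bl}^{\le d}$ belonging to $\fm$ has dimension at most
\begin{equation}\label{local}
\sum_\mu c_\mu h_{\mu,\fm}+C_mr_\fm .
\end{equation}

\textbf{Case (i)} $\mathcal{W}(\fm)$ contains no typical weight. Then \eqref{local} bounds the rank of $\cS(V)_\fm$ itself.

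\textbf{Case (ii)} $\mathcal{W}(\fm)$ contains a typical weight. By Lemma \ref{separation}, $\mathcal{W}(\fm)$ has at most $9$ elements. If $s_0$ is the least of their depths, then all their depths lie in $[s_0,s_0+2]$, and $s_0\le u-12$.

By Hensel's lemma, factor the characteristic polynomial of $B_\mu$ over $\Z_p$ as $P_\mu'P_\mu''$. Here the irreducible factors of $\bar P_\mu'$ have degree greater than $d'$, and those of $\bar P_\mu''$ have degree at most $d'$. Let $N_\mu=N_\mu'\oplus N_\mu''$ be the corresponding decomposition.

We apply Lemma \ref{linear} to $M=\cS(V)_\fm$ and the operator $T/p^{s_0}$. We take
\[
M_s=\bigoplus_{s(\mu)=s_0+s}\cS(\bar W^\mu)_\fm,\qquad A_s=\bigoplus T_{\kappa+\mu}\otimes B_\mu ,
\]
and split $M_s$ according to $N_\mu'$ and $N_\mu''$. The bound on the inverse is Proposition \ref{inverse}. Hypothesis (1) holds with $r=r_\fm$ by Proposition \ref{formula}. Hypothesis (2) is Proposition \ref{normalized}.

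For (3), consider the tensor product of the companion matrices of $Q_\mu$ and $P_\mu'$. Let $R_s'$ be the product of the characteristic polynomials of these matrices, over the $\mu\in\mathcal{W}(\fm)$ of depth $s_0+s$. Define $R_s''$ in the same way from $P_\mu''$. The degrees are at most $9n_0(m+1)$.

Let $(\theta,a)$ come from an eigenform with $[\Q(f):\Q]\le d$. Then $a$ and the values of $\theta$ lie in an extension $E/\Q_p$ of degree at most $d$. Suppose that \eqref{far} fails. Then
\[
|1-xy\,p^s/a|<1
\]
for some $s$, some root $x$ of a polynomial $\theta(Q_\mu)$ and some root $y$ of $P_\mu'$. As $y$ is a unit, $\bar y$ lies in the residue field of $E(x)$. That field has degree at most $dn_0=d'$, which contradicts the definition of $P_\mu'$. So \eqref{far} holds, and Lemma \ref{linear} gives \eqref{local}.

Now sum \eqref{local} over $\fm$ and use Lemma \ref{W}(2). We get
\[
\frac{\dim\mathcal{A}_{\bl}^{\le d}}{\dim V_{\bl}}\le2h_0\Big(\frac{\sum_\mu c_\mu}{\dim H(\nu)}+C_m\epsilon\Big).
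\]
Here $\dim H(\nu)=\frac12(m+1)(u+1)(u+m+2)$. There are $\frac12(u-m-11)(u-m-10)$ typical weights, each of multiplicity $m+1$. So the other weights contribute at most $C_mu$ to $\sum c_\mu$. By Proposition \ref{formula}, the typical weights contribute at most $(m+1)u^2\beta_p(k,l)$. The resulting bound depends on $\bl$ only through $(k,l)$.
\end{proof}

\section{Main Results}

In this section $X/l\to\infty$ and $X/l^2\to0$, so that $l\to\infty$. The numbers $m$ and $\epsilon$ are fixed while these limits are taken.

\begin{lemma}\label{primes}
Let $m+1-2\epsilon<c<m+1-\epsilon$. For large $l$ there is a prime $p\sim l/c$, as in \S2.1, with the following properties. Let $\mathcal{K}_p$ be the set of integers $k\in[X/m,X]$ for which the fractional part of $k/p$ lies in $[1-2\epsilon,1-\epsilon]$. Then $p$ is admissible for $(k,l)$ for all $k\in\mathcal{K}_p$, we have $u\to\infty$ uniformly in such $k$, and
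\[
\sum_{k\in\mathcal{K}_p}\beta_p(k,l)\le\Big(\frac{d'\epsilon}{m}+o(1)\Big)X .
\]
\end{lemma}

\begin{proof}
View the polynomial $\Theta$ of Proposition \ref{cheb} as a polynomial in $u,a,b$, and let $\Theta_0\in\Z[l_0]$ be one of its nonzero coefficients. For large $l$ the integer $\Theta_0(l)$ is nonzero, and it has a bounded number of prime factors greater than $\sqrt l$. By the prime ideal theorem there is a prime $p\sim l/c$ which splits completely in $F$ and does not divide $\Theta_0(l)$.

For $k\in\mathcal{K}_p$, the integer $u=\lfloor k/p\rfloor$ is comparable to $X/l$. So $u\to\infty$ and $u=o(p)$, and $p$ is admissible.

Since $l_0\equiv l\bmod p$, the polynomial $\Theta(u,a,b,l_0)$ in $u,a,b$ is nonzero modulo $p$. As $X/p<p$, it vanishes modulo $p$ at $O_m((X/p)^2)$ triples with entries at most $X/p$. These triples contribute $O_m(p)=o(X)$ to the sum.

For every other triple, we sum over $k_0\in[(1-2\epsilon)p,(1-\epsilon)p]$ by Proposition \ref{cheb}. Together they contribute at most
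\[
\frac Xp\cdot\frac{d'\epsilon p+o(p)}{m+1}.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{intro}.

\begin{thm}
Fix $\cG$, $\cU$ and $d\ge1$. If $X/l\to\infty$ and $X/l^2\to0$, then $X^{-1}\sum_{0\le k\le X}\delta_d(k,l)\to0$.
\end{thm}

\begin{proof}
Let $n=\lceil\epsilon^{-1}\log m\rceil$. Choose $c_1,\dots,c_n$ in $(m+1-2\epsilon,\ m+1-\epsilon)$ which are linearly independent over $\Q$. Let $p_1,\dots,p_n$ be the primes given by Lemma \ref{primes}.

For a fixed nonzero $(e_i)\in\Z^n$, we have $\sum e_i/p_i\sim(\sum e_ic_i)/l$. So the sum of $\exp(2\pi\sqrt{-1}\,k\sum e_i/p_i)$ over $k\le X$ is $O(l)=o(X)$. By Weyl's criterion, the points $(k/p_i)_i$ become equidistributed in $(\mathbb{R}/\Z)^n$. Hence the number of $k\le X$ lying in no $\mathcal{K}_{p_i}$ is at most
\[
\big(1/m+(1-\epsilon)^n+o(1)\big)X\le\big(2/m+o(1)\big)X .
\]

For those $k$ we use the trivial bound $\delta_d\le h_0$. For every other $k$ we apply Theorem \ref{combining} with one prime $p_i$ such that $k\in\mathcal{K}_{p_i}$. By Lemma \ref{primes},
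\[
\limsup\frac1X\sum_{k\le X}\delta_d(k,l)\le h_0\Big(\frac2m+\frac{4d'(1+\log m)}{m}+C_m\epsilon\Big).
\]
The left side and $d'$ do not depend on $m$ or $\epsilon$. Let $\epsilon\to0$, and then let $m\to\infty$ with $m+1$ prime.
\end{proof}

\end{document}
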